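\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CH}{\operatorname{CH}}

\begin{document}

\title[R-equivalence in families]
{R-equivalence on Fano hypersurfaces:\\ closed fibers and generic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Many properties of algebraic varieties hold, in a family, on a countable
union of subvarieties of the base. Over $\C$, if such a property holds
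for every closed fiber, then it holds for the geometric generic fiber.
Over $\bar\Q$ the base has only countably many closed points, and one
has to decide case by case whether the conclusion survives. It does for
the jumping of the Picard number \cite{andre, mp}. For birational
properties much less is known. For instance, the theorem on birational
isotriviality in \cite{bbg} assumes that the ground field has infinite
transcendence degree.

Here we settle this problem for R-equivalence of maps. By
\cite{ks, am}, this is the relation that defines the morphisms of the
birational category, and also the $\A^1$-connected components of a
smooth proper variety over a function field. All fields have
characteristic 0.

\begin{defn}\label{R.defn}
Let $X$ be a proper scheme over a field $K$. {\it R-equivalence},
denoted by $\sim$, is the equivalence relation on $X(K)$ generated by
$\gamma(0)\sim\gamma(\infty)$ for all $K$-morphisms
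$\gamma:\PP^1_K\to X$.

Let $k$ be algebraically closed, $V$ a $k$-variety and $X$ a proper
$k$-scheme. A morphism $\phi:V\to X$ gives a point of $X(k(V))$. Two
morphisms are {\it R-equivalent} if the corresponding points are, and
$\phi$ is {\it R-trivial} if it is R-equivalent to a constant map.
\end{defn}

The first theorem says that closed fibers do not detect R-triviality
over $\bar\Q$, even if the source is a fixed abelian surface and the
targets are smooth Fano hypersurfaces.

\begin{thm}\label{closed.thm}
Let $k$ be an algebraically closed field and $V$ a smooth, projective,
non-uniruled $k$-variety of dimension $\geq 2$. The following are
equivalent:
\begin{enumerate}
\item $k$ has infinite transcendence degree over $\Q$.
\item For every $k$-variety $T$, every smooth family of Fano
hypersurfaces $X\to T$ and every $T$-morphism $\phi:V\times T\to X$, if
$\phi_t:V\to X_t$ is R-trivial for all $t\in T(k)$, then the geometric
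generic fiber of $\phi$ is R-trivial.
\end{enumerate}
\end{thm}

\begin{rem}\label{first.rem}
If one allows $V$ to have large dimension, then the counterexamples can
be made with unirational hypersurfaces of degree 7; see (\ref{septic}).
Zero-cycles do not distinguish the generic map in these examples from a
constant one; see (\ref{chow}).
\end{rem}

The theorem concerns maps, and it leaves open the corresponding problem
for varieties.

\begin{question}\label{quest}
Let $X\to T$ be a smooth projective family over $\bar\Q$ whose closed
fibers are all rational. Is the geometric generic fiber rational?
\end{question}

We do not answer this, nor its analog for the R-triviality of the
identity map. Our argument depends on a subvariety of the target whose
points fall into many R-equivalence classes.

\medskip

The set of algebraic points is just one of the sets that can occur as
the locus of R-trivial maps. The second theorem determines all of them.
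Its statement needs the following notion.

\begin{defn}\label{enum.defn}
Let $k_0$ be a finitely generated field and $B\subset\A^n$ a closed
subvariety over $k_0$. A sequence of closed subsets $Z_i\subset B$ is
{\it computable} if there is an algorithm which, given $i$, produces a
finite set of equations over $k_0$ for $Z_i$. This is independent of the
presentation of $k_0$ and of the embedding of $B$, and it is preserved by
finitely generated extensions of $k_0$.

If $B$ is a complex affine variety, we call $\Sigma\subset B(\C)$
{\it enumerable} if $\Sigma=\bigcup_i Z_i(\C)$ for a computable sequence
over some finitely generated field of definition $k_0\subset\C$.
\end{defn}

On an affine open subset of an elliptic curve over $\Q$, examples are the
algebraic points, the torsion points of prime order, and the algebraic
points whose field of definition has a solvable Galois closure.

Maps parametrized by a rational curve are all R-equivalent to each
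other. So, when the target is fixed, it is natural to take a parameter
space without rational curves.

\begin{thm}\label{loci.thm}
Let $V$ be a smooth, projective, non-uniruled complex variety of
dimension $\geq 2$. Let $\bar B$ be a complex projective variety without
rational curves and $B\subset\bar B$ a dense affine open subset. For
$\Sigma\subset B(\C)$ the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is enumerable.
\item There are a smooth complex Fano hypersurface $X$ and a morphism
$\phi:V\times B\to X$ such that
$\Sigma=\{b:\phi_b\mbox{ is R-trivial}\}$.
\item There are a complex projective variety $X$ and a morphism $\phi$
with the same property.
\end{enumerate}
\end{thm}

Both results come from a universality statement. Any two points of a
complex Fano hypersurface lie on a chain of rational curves. For maps
from $V$, however, R-equivalence can be as complicated as connectivity
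by rational curves on an arbitrary projective scheme.

\begin{thm}\label{univ.thm}
Let $k_0$ be a field. Let $V$ be a smooth, projective, geometrically
integral and geometrically non-uniruled $k_0$-variety of dimension
$\geq 2$ with a $k_0$-point. Let $Y$ be a reduced projective
$k_0$-scheme, $o\in Y(k_0)$ and $r=2\dim Y$.

Then, over the purely transcendental extension $k_0(s_0,\dots,s_r)$,
there are a smooth Fano hypersurface $X$ and an embedding
$j:V\times Y\to X$ with the following properties. For every
algebraically closed $\Omega\supset k_0(s_0,\dots,s_r)$ and all
$y,y'\in Y(\Omega)$,
\begin{enumerate}
\item $j_y,j_{y'}:V_\Omega\to X_\Omega$ are R-equivalent iff $y\sim y'$
in $Y(\Omega)$, and
\item $j_y$ is R-trivial iff $y\sim o$ in $Y(\Omega)$.
\end{enumerate}
\end{thm}

\begin{say}[Comments on earlier work]
The closest precedent of Theorem \ref{univ.thm} is Koll\'ar's
construction of quartics over $\Q(t)$ with infinitely many R-equivalence
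classes \cite{kol04}. He degenerates a hypersurface containing a given
variety to the sum of the squares of its equations, and then specializes
R-equivalence. We follow this plan. His hypersurfaces depend on $t$, and
his argument uses the ordering of $\Q$. Ours are defined over the
algebraically closed field of constants. In place of a sum of squares we
use the classical anisotropic forms over function fields
(cf.\ \cite{lang}), with coefficients that are themselves functions on
the ambient projective space. Forms of this kind also underlie
Schreieder's stably irrational hypersurfaces \cite{sch}.

R-equivalence of rational maps in families is studied in
\cite[Sec.~8]{hs}. Recently, specialization of R-equivalence has been
used to separate it from rational equivalence, for complex rationally
connected varieties in \cite{fl} and for surfaces over $\Q(s,t)$ in
\cite{stz}. The idea of encoding a Diophantine equation by asking whether
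an orbit meets a subvariety, used in Lemma \ref{orbit.lem}, is taken
from \cite{poonen}.
\end{say}

\begin{say}[Specialization]\label{spec}
We use two standard facts. The first is the following; see the
introduction of \cite{kol04} or \cite[Lem.~2.8]{fl}.

\medskip
(\ref{spec}.1) {\it Let $\mathcal X$ be a proper scheme over a discrete
valuation ring. Then R-equivalent points of the generic fiber specialize
to R-equivalent points of the special fiber.}
\medskip

No regularity of $\mathcal X$ is required. We always apply this as
follows. Let $V$ be smooth and geometrically integral over $k_0$, and let
$\OO\supset k_0$ be a discrete valuation ring with quotient field $L$ and
residue field $\kappa$. The local ring of $V\times\spec\OO$ at the
generic point of the special fiber is a discrete valuation ring with
quotient field $L(V)$ and residue field $\kappa(V)$. We denote it by
$\OO(V)$.

\medskip
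(\ref{spec}.2) {\it Let $k$ be algebraically closed. If two
$k$-morphisms $V\to X$ become R-equivalent over an extension field of
$k$, then they are R-equivalent. The same holds for R-triviality.}
\medskip

Indeed, the chain of rational curves is defined over a dense open subset
of $V\times U$ for some $k$-variety $U$, and we can restrict it to
$V\times\{u\}$ for a general $u\in U(k)$. Here $V$ may be a point.
\end{say}

\begin{say}[Set-up for Theorem \ref{univ.thm}]\label{setup}
Set $m=\dim V$ and fix $p\in V(k_0)$. Embed $V\subset\PP^v$ with
coordinates $x_0,\dots,x_v$ such that $x_0(p)\neq0$ and
$$
t_i:=x_i/x_0\qquad(1\leq i\leq m)
$$
are local parameters at $p$. For a field $\kappa\supset k_0$ write
$F=\kappa(V)$, and let $\eta\in V(F)$ be the generic point. Power series
expansion at $p$ gives a valuation $F^*\to\Z^m$, for the lexicographic
order, which sends $t_1,\dots,t_m$ to the standard basis. Nonzero terms
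with pairwise distinct valuations do not add up to zero. Hence:

\medskip
(\ref{setup}.1) {\it If the valuations of $c_a\in F^*$ are pairwise
distinct in $(\Z/d)^m$, then $\sum_a c_aZ_a^d$ has no nontrivial zero
over $F$.}
\medskip

Embed $Y\subset\PP^n$ with coordinates $u_0,\dots,u_n$. Set
$M=(v+1)(n+1)$, and view the target $\PP^{M-1}$ of the Segre embedding
of $V\times Y$ as a hyperplane in $\PP^M$. Choose a $k_0$-point $q$
outside this hyperplane, and let $C$ be the cone over $V\times\{o\}$ with
vertex $q$. Put
$$
W:=(V\times Y)\cup C\subset\PP^M,
\qquad\mbox{so that}\qquad C\cap(V\times Y)=V\times\{o\}.
$$
Finally, view $\PP^M$ as the linear subspace
$(z_{M+1}=\cdots=z_N=0)$ of $\PP^N$, where $N$ will be chosen later. For
$y\in Y(F)$ we write $[y]:=(\eta,y)\in W(F)$.

We call a form $\Phi$ on $\PP^N_\kappa$ {\it confining} if it can be
written as
$$
\Phi=\sum_a c_a f_a^d,
$$
where the $c_a$ are forms of one degree, the $f_a$ are forms of one
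degree, and

\medskip
(\ref{setup}.2) the common zero set of the $f_a$ is $W_\kappa$;

(\ref{setup}.3) for every $y\in Y(F)$, the form $\sum_a c_a([y])Z_a^d$
has no nontrivial zero over $F$.
\medskip

The last condition is independent of the choice of homogeneous
coordinates for $[y]$.
\end{say}

\begin{lem}\label{conf.lem}
Let $\Phi$ be confining and $H=(\Phi=0)$. If $y,y'\in Y(F)$ and
$[y]\sim[y']$ in $H(F)$, then $y\sim y'$ in $Y(F)$.
\end{lem}

Proof. If both $y$ and $y'$ are R-equivalent to $o$, there is nothing to
prove. So assume that $y\not\sim o$.

Let $\gamma:\PP^1_F\to H_F$ be a morphism with $\gamma(0)=[y]$. Represent
it by a vector of polynomials $\gamma(\tau)$ that is nonzero at $\tau=0$.
Then
$$
\sum_a c_a\bigl(\gamma(\tau)\bigr)\,f_a\bigl(\gamma(\tau)\bigr)^d=0.
$$
Suppose that the polynomials $f_a(\gamma(\tau))$ are not all zero, and
let $\mu$ be the least of their orders of vanishing at $\tau=0$. Dividing
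by $\tau^{d\mu}$ and setting $\tau=0$ contradicts (\ref{setup}.3). Thus
$\gamma$ maps into $W_F$.

Since $y\neq o$, the point $[y]$ is not on $C$, so $\gamma$ maps into
$(V\times Y)_F$. Its first component is a map $\PP^1_F\to V_F$ through
the generic point $\eta$. This is constant, since otherwise it would
spread out to a covering family of rational curves on $V_\kappa$.
Therefore $\gamma(\infty)=[y_1]$ for some $y_1\sim y$.

Again $y_1\not\sim o$, so the argument can be repeated along a chain
from $[y]$ to $[y']$.\qed

\medskip

A single confining form would handle the points of $Y$ that are
algebraic over $k_0$. To handle all points, we need a linear space of
such forms.

\begin{lem}\label{forms.lem}
There are integers $N\geq 2M+1$ and $2\leq\delta\leq N$, and forms
$\Phi_0,\dots,\Phi_r$ of degree $\delta$ on $\PP^N_{k_0}$, such that
$\sum_l\lambda_l\Phi_l$ is confining for every field $\kappa\supset k_0$
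and every nonzero $(\lambda_0,\dots,\lambda_r)\in\kappa^{r+1}$.
\end{lem}

Proof. Set
$$
\nu:=\sum_{i=0}^n x_0^{n-i}x_1^i\,u_i^{n+1}.
$$
By (\ref{setup}.1), $\nu$ does not vanish at $[y]$ for any $y\in Y(F)$.
For $i=0,1,2$ the form $x_i\nu$ has bidegree $(n+1,n+1)$, so it is the
restriction to $\PP^v\times\PP^n$ of a form $h_i$ of degree $n+1$ in the
Segre coordinates. At every point $[y]$ we have
$$
h_0\neq0,\qquad h_1/h_0=t_1,\qquad h_2/h_0=t_2.
$$

Choose $e$ such that $W\subset\PP^M$ is a common zero set of forms of
degree $e$. Then $M+1$ general $k_0$-linear combinations of these forms
have the same zero set, since each one lowers the dimension of the part
outside $W$.

Take $N=d^2-1$ with $d$ large. Adding $z_{M+1}^e,\dots,z_N^e$ to these
$M+1$ forms, we get $d^2$ forms of degree $e$ whose common zero set in
$\PP^N$ is $W$. Label them $f_{ab}$ for $0\leq a,b<d$, and set
$$
\Phi_l:=h_0^{r-l}h_1^l\sum_{0\leq a,b<d}
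h_0^{2d-2-a-b}h_1^ah_2^b\,f_{ab}^d.
$$
In $\sum_l\lambda_l\Phi_l$, the value at $[y]$ of the coefficient of
$f_{ab}^d$ is
$$
h_0([y])^{r+2d-2}\Bigl(\sum_l\lambda_lt_1^l\Bigr)\,t_1^at_2^b.
$$
The first two factors are nonzero and do not depend on $(a,b)$. Thus
(\ref{setup}.1) gives (\ref{setup}.3).

The degree $\delta=de+(r+2d-2)(n+1)$ is linear in $d$, while $N$ is
quadratic in $d$. So the required inequalities hold for $d\gg1$.\qed

\begin{say}[Proof of Theorem \ref{univ.thm}]\label{pf.univ}
Let $g$ be a general form of degree $\delta$ over $k_0$ vanishing on
$\PP^M$. The hypersurface $(g=0)$ is smooth outside $\PP^M$ by Bertini's
theorem. Smoothness along $\PP^M$ is an open condition on $g$, and it
holds for $\sum_{i=0}^M z_{M+1+i}z_i^{\delta-1}$. So $(g=0)$ is smooth.
Define
$$
X:=\bigl(g+s_0\Phi_0+\cdots+s_r\Phi_r=0\bigr)\subset\PP^N.
\eqno{(\ref{pf.univ}.1)}
$$
This is smooth, since its specialization at $s=0$ is, and it is Fano,
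since $\delta\leq N$. It contains $W$. Let $j$ be the inclusion of
$V\times Y$.

A chain of rational curves in $Y_\Omega$ from $y$ to $y'$ gives an
R-equivalence between $j_y$ and $j_{y'}$. The line joining $[o]$ to $q$
lies on $C$, so $j_o$ is R-trivial. These two observations use only the
inclusion $W\subset X$. They remain valid for every value of the
parameters $s_l$.

Conversely, assume that $j_y\sim j_{y'}$. Let $k_1\subset\Omega$ be the
algebraic closure of $k_0(y,y')$. Its transcendence degree over $k_0$ is
at most $r$, so some $s_i$ is transcendental over $k_1$. The chain
joining $j_y$ and $j_{y'}$ is defined over $L(V)$, for a field
$L\subset\Omega$ that is finitely generated over $k_1$ and contains all
the $s_l$.

On a normal projective model of $L/k_1$, the function $s_i$ has a pole
along some prime divisor. Let $\OO$ be the local ring of this divisor
and $\kappa$ its residue field. Choose $l$ such that the order of the
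pole of $s_l$ is maximal, and divide the equation (\ref{pf.univ}.1) by
$s_l$. The result has coefficients in $\OO$. Its reduction is
$$
\Phi=\lambda_0\Phi_0+\cdots+\lambda_r\Phi_r,
\qquad\mbox{where }\lambda_l=1,
$$
and this is confining by Lemma \ref{forms.lem}.

Apply (\ref{spec}.1) over $\OO(V)$. Since $y$ and $y'$ are defined over
$k_1\subset\OO$, the points $j_y$ and $j_{y'}$ specialize to $[y]$ and
$[y']$. By Lemma \ref{conf.lem}, $y\sim y'$ in $Y(\kappa(V))$. By
(\ref{spec}.2), $y\sim y'$ already in $Y(k_1)$, and hence in
$Y(\Omega)$. This proves (\ref{univ.thm}.1).

Any two points of $X(\Omega)$ are R-equivalent, since smooth Fano
varieties are rationally chain connected \cite[V.2]{kol96}. Thus $j_y$ is
R-trivial iff $j_y\sim j_o$, and (\ref{univ.thm}.2) follows from
(\ref{univ.thm}.1).\qed
\end{say}

For Theorems \ref{closed.thm} and \ref{loci.thm} it remains to find a
suitable $Y$. We are now free to use singular and reducible schemes.

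\begin{prop}\label{Y.prop}
Let $k_0$ be a finitely generated field, $\bar B$ a projective
$k_0$-variety without rational curves over $\bar k_0$, and
$B\subset\bar B$ a dense affine open subset. Let $Z_i\subset B$ be a
computable sequence.

Then there are a reduced projective $k_0$-scheme $Y$, a point
$o\in Y(k_0)$ and a morphism $\sigma:\bar B\to Y$ such that, for every
algebraically closed $\Omega\supset k_0$ and every $b\in B(\Omega)$,
$$
\sigma(b)\sim o\quad\Longleftrightarrow\quad b\in\textstyle{\bigcup_i} Z_i(\Omega).
$$
\end{prop}

We first express the right hand side in terms of a group orbit, and then
turn the steps along an orbit into rational curves.

\begin{lem}\label{orbit.lem}
With the above notation, there are a finitely generated group $G$ acting
on $B\times\A^h$ by automorphisms over $B$, a point $a\in\{0,1\}^h$ and a
closed subset $Z\subset B\times\A^h$, all defined over $k_0$, such that
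$b\in\bigcup_iZ_i(\Omega)$ iff the orbit $G\cdot(b,a)$ meets $Z$.
\end{lem}

Proof. Take a closed embedding $B\subset\A^n$ with $n\geq1$. Let $R_0$ be
a finitely generated ring with quotient field $k_0$, and let $R$ be the
polynomial ring over $R_0$ in the coordinates of $\A^n$.

Let $\mathcal P\subset R^{n+1}$ be the set of tuples whose common zero
set in $\A^n_{k_0}$ is contained in some $Z_i$. Such a containment is
certified by finitely many Nullstellensatz identities, so $\mathcal P$ is
recursively enumerable. Every closed subset of $\A^n_{k_0}$ is the zero
set of $n+1$ polynomials, and we can clear their denominators. Thus
$\bigcup_iZ_i(\Omega)$ is the union of the zero sets of the members of
$\mathcal P$.

Choose finitely many ring generators $\rho$ of $R$, including $1$. Let
$\Gamma$ be the free group on the elementary matrices
$e_{ij}(\rho)\in\SL_{n+2}(R)$, with the natural homomorphism
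$\alpha:\Gamma\to\SL_{n+2}(R)$. Since $n+2\geq3$, the identities
$$
e_{ij}(f)e_{ij}(f')=e_{ij}(f+f'),\qquad
[e_{il}(f),e_{lj}(f')]=e_{ij}(ff')\qquad(i,j,l\mbox{ distinct})
$$
show that the image of $\alpha$ contains $e_{ij}(f)$ for every $f\in R$.
Let $P(\gamma)\in R^{n+1}$ consist of the first $n+1$ entries of the last
column of $\alpha(\gamma)$. Then $P:\Gamma\to R^{n+1}$ is surjective and
computable.

Fix an injective homomorphism $\beta:\Gamma\to\SL_2(\Z)$. The set
$$
\mathcal S:=\{\beta(\gamma):P(\gamma)\in\mathcal P\}\subset\Z^4
$$
is recursively enumerable. By the theorem of Davis, Putnam, Robinson and
Matiyasevich \cite{davis}, there is a polynomial $D$ with integer
coefficients such that, for $u\in\Z^4$,
$$
u\in\mathcal S\quad\Longleftrightarrow\quad
D(u,w)=0\mbox{ for some }w\in\Z^c.
$$

View $\A^4$ as the space of $2\times2$ matrices, and let
$G=\Gamma\times\Z^c$ act on $B\times\A^{n+2}\times\A^4\times\A^c$ by
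$$
(\gamma,w')\cdot(b,\xi,u,w)=
\bigl(b,\ \alpha(\gamma)(b)\,\xi,\ \beta(\gamma)u,\ w+w'\bigr).
$$
Let $a$ be the point where $\xi$ is the last basis vector, $u$ is the
identity matrix and $w=0$. Set
$$
Z:=\bigl(\xi_1=\cdots=\xi_{n+1}=D(u,w)=0\bigr).
$$
The orbit of $(b,a)$ meets $Z$ iff there is a $\gamma$ with
$P(\gamma)(b)=0$ and $\beta(\gamma)\in\mathcal S$. Since $\beta$ is
injective, the second condition means that $P(\gamma)\in\mathcal P$. The
surjectivity of $P$ finishes the proof.\qed

\begin{lem}\label{join.lem}
Let $Q$ be a reduced projective $k_0$-scheme without rational curves over
$\bar k_0$, and $\Lambda\subset Q\times Q$ a closed subset containing the
diagonal. Let $\approx$ be the equivalence relation on $Q(\Omega)$
generated by $\Lambda(\Omega)$. There is an embedding $\iota:Q\to Y$ into
a reduced projective $k_0$-scheme such that, for every algebraically
closed $\Omega\supset k_0$, we have $\iota(p)\sim\iota(p')$ in
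$Y(\Omega)$ iff $p\approx p'$.
\end{lem}

Proof. Embed $Q$ into the space $\PP(U)$ of lines in a vector space $U$.
Let $Y\subset\PP(U\oplus U)$ be the union of the lines joining $(p{:}0)$
and $(0{:}p')$ for $(p,p')\in\Lambda$. It is closed, being the image of a
$\PP^1$-bundle over $\Lambda$. Set $\iota(p)=(p{:}0)$. If
$(p,p')\in\Lambda$, then
$$
(p{:}0)\sim(0{:}p')\sim(p'{:}0).
$$

For the converse, consider the two linear projections
$Y\dashrightarrow Q$. At every point at least one of them is defined.
Where both are defined, the pair of values lies in $\Lambda$. They thus
give a map of sets $Y(\Omega)\to Q(\Omega)/{\approx}$. On a rational
curve in $Y_\Omega$ each projection is constant where it is defined,
because $Q_\Omega$ has no rational curves. So this map is constant on
rational curves, and hence on R-equivalence classes.\qed

\begin{say}[Proof of Proposition \ref{Y.prop}]\label{pf.Y}
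Let $G,a,Z$ be as in Lemma \ref{orbit.lem}, and let $g_0=1,g_1,\dots,g_l$
generate $G$. Put
$$
A:=B\times\A^h\ \subset\ \bar A:=\bar B\times(\PP^1)^h.
$$
Let $\Delta_i\subset\bar A\times\bar A$ be the closure of the graph of
$g_i$, and $\bar Z\subset\bar A$ the closure of $Z$. The graph of $g_i$ is
closed in $A\times\bar A$. Since $g_i$ is invertible, it is also closed
in $\bar A\times A$. Hence:

\medskip
(\ref{pf.Y}.1) {\it If $(p,p')\in\Delta_i$ and one of $p,p'$ lies in $A$,
then both do and $p'=g_ip$.}
\medskip

Let $E$ be the elliptic curve $w^2=x^3-x+1$. The function $x$ gives a
finite surjection $\pi:\bar B\times E^h\to\bar A$. Since $E$ has rational
points with $x=0$ and with $x=1$, there is a point $a'\in E^h(\Q)$ above
$a$. Apply Lemma \ref{join.lem} to
$Q:=(\bar B\times E^h)\sqcup\{*\}$ and
$$
\Lambda:=\bigcup_{i=0}^l(\pi\times\pi)^{-1}(\Delta_i)\ \cup\
\bigl(\pi^{-1}(\bar Z)\times\{*\}\bigr)\ \cup\ \{(*,*)\}.
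$$
Set $o:=\iota(*)$ and $\sigma(b):=\iota(b,a')$.

Let $b\in B(\Omega)$ and let $O\subset A(\Omega)$ be the orbit of
$(b,a)$. All points of $\pi^{-1}(O)$ are equivalent under $\approx$. If
$O$ meets $Z$, they are equivalent to $*$. If $O$ does not meet $Z$, then
it does not meet $\bar Z$, and (\ref{pf.Y}.1) shows that $\pi^{-1}(O)$ is
a full equivalence class. This class does not contain $*$. Thus
$\sigma(b)\sim o$ iff $O$ meets $Z$, and we conclude by Lemma
\ref{orbit.lem}.\qed
\end{say}

\begin{say}[Proof of Theorem \ref{closed.thm}]\label{pf.closed}
Assume that $k$ has infinite transcendence degree. The data in
(\ref{closed.thm}.2) descend to a finitely generated subfield $k_0$, and
there is a point $t\in T(k)$ lying over the generic point of the model of
$T$ over $k_0$. Then $\phi_t$ and the geometric generic fiber of $\phi$
become isomorphic over a common algebraically closed extension field.
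So (\ref{closed.thm}.2) follows from (\ref{spec}.2).

Assume next that the transcendence degree is finite. Then $k=\bar k_0$
for a finitely generated field $k_0$ over which $V$ is defined and has a
point. Let $\bar B=E$ be the elliptic curve of (\ref{pf.Y}) and $B$ its
affine part. List the nonzero polynomials $f_i\in k_0[x]$ and set
$Z_i:=(f_i(x)=0)\subset B$. For every algebraically closed
$\Omega\supset k$ we have $\bigcup_iZ_i(\Omega)=B(k)$.

Let $Y,o,\sigma$ be given by Proposition \ref{Y.prop}, and form the
hypersurfaces (\ref{pf.univ}.1). Let $S\subset\A^{r+1}_k$ be the nonempty
open set of parameters $s$ for which the hypersurface $X_s$ is smooth.
Over $T:=S\times B$ we obtain a smooth family of Fano hypersurfaces and
a family of maps
$$
\phi_{(s,b)}:=j_{\sigma(b)}:V\to X_s.
$$

If $(s,b)\in T(k)$, then $\sigma(b)\sim o$ in $Y(k)$. Since
$W\subset X_s$, the map $\phi_{(s,b)}$ is R-trivial, as noted in
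(\ref{pf.univ}).

At the geometric generic point of $T$, the $s_l$ are algebraically
independent over $k_0$ and $b\notin B(k)$. Thus $\sigma(b)\not\sim o$,
and $\phi_{(s,b)}$ is not R-trivial by (\ref{univ.thm}.2).\qed
\end{say}

\begin{say}[Proof of Theorem \ref{loci.thm}]\label{pf.loci}
Assume (1). Enlarge $k_0$ so that $V$, a point of $V$ and $\bar B$ are
defined over it. Apply Proposition \ref{Y.prop} and then Theorem
\ref{univ.thm}, choosing $s_0,\dots,s_r\in\C$ algebraically independent
over $k_0$. The maps $\phi_b:=j_{\sigma(b)}$ satisfy (2). Clearly (2)
implies (3).

Assume (3). Fix an embedding $X\subset\PP^N$ and a dense affine open
subset $V^0\subset V$ with affine coordinates. Let $k_0$ be a finitely
generated field of definition for all the data. A rational curve on
$X_{\C(V)}$ joining two points can be given by a vector $\gamma(\tau)$ of
$N+1$ polynomials in $\tau$ and in the coordinates of $V^0$, with the
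two points at $\tau=0$ and $\tau=1$.

For $d\geq1$, let $\Sigma_d$ be the set of those $b$ for which there are
such vectors $\gamma_1,\dots,\gamma_d$, of degree at most $d$, satisfying
the following conditions:
\begin{enumerate}
\item[(a)] each $\gamma_i$ satisfies the equations of $X$ on
$V^0\times\A^1$;
\item[(b)] neither $\gamma_i(0)$ nor $\gamma_i(1)$ is identically zero on
$V^0$;
\item[(c)] $\gamma_i(1)$ and $\gamma_{i+1}(0)$ are linearly dependent at
every point of $V^0$;
\item[(d)] wherever they are nonzero, $\gamma_1(0)$ represents $\phi_b$
and $\gamma_d(1)$ represents one fixed point of $X$.
\end{enumerate}
Then $\Sigma=\bigcup_d\Sigma_d(\C)$.

The definition of $\Sigma_d$ is a first order formula over $k_0$ that can
be written down from $d$. By effective quantifier elimination for
algebraically closed fields, $\Sigma_d$ is a constructible set that can
be computed from $d$. Equations for its Zariski closure $Z_d$ can then be
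computed by elimination. It remains to show that $Z_d(\C)\subset\Sigma$.

Let $b\in Z_d(\C)$. There are a smooth connected pointed curve $(B',b')$
and a morphism $B'\to B$ that sends $b'$ to $b$ and the generic point
into $\Sigma_d$. Let $L=\C(B')$. After replacing $B'$ by a finite cover,
we may assume that the generic map $\phi_L\in X(L(V))$ is R-equivalent
over $L(V)$ to a point of $X(L)$. Apply (\ref{spec}.1) over
$\OO_{B',b'}(V)$. The map $\phi_L$ specializes to $\phi_b$, and a point
of $X(L)$ specializes to a point of $X(\C)$. Thus $\phi_b$ is
R-trivial.\qed
\end{say}

\begin{say}[Unirational examples]\label{septic}
If $V$ may depend on $Y$, then in Theorem \ref{univ.thm} one can take $X$
to be geometrically unirational of degree 7. Only Lemma \ref{forms.lem}
has to be changed.

After a Veronese embedding and a change of coordinates, we may assume
that $Y\subset\PP^n$ is cut out by quadrics and that
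$o=(1{:}0{:}\cdots{:}0)$. For $m\geq\max\{n,2\}$, let $V\subset\PP^{2m+1}$
be a smooth complete intersection of $m+1$ quadrics with a $k_0$-point.
Its canonical class is trivial, so it is not uniruled.

The set $W\subset\PP^M$ is cut out by quadrics. Indeed, we can take
quadrics defining $V\times Y\subset\PP^{M-1}$, together with the products
of the last coordinate of $\PP^M$ with the Segre coordinates $x_iu_j$ for
$j\geq1$; here $q$ is the last coordinate point. Set $N=2M+1$. As before,
$W\subset\PP^N$ is the zero set of $N+1$ quadrics $f_0,\dots,f_N$.

Since $M=(2m+2)(n+1)$ is linear in $m$, for large $m$ we have
$\binom m2\geq(r+1)(N+1)$. To the indices $(l,a)$, where $0\leq l\leq r$
and $0\leq a\leq N$, assign pairwise different pairs
$1\leq i<j\leq m$. Let $c_{la}$ be a cubic form in the Segre coordinates
that restricts to
$$
x_ix_j\bigl(x_0u_0^3+\cdots+x_nu_n^3\bigr),
$$
and set $\Phi_l:=\sum_ac_{la}f_a^2$.

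By (\ref{setup}.1) with $d=3$, the expression in parentheses is nonzero
at every point $[y]$. The valuations of the $t_it_j$ are distinct modulo
2. So every nonzero linear combination of the $\Phi_l$ is confining,
after omitting the terms with zero coefficient. These forms have degree
7, and (\ref{pf.univ}) applies without change.

By \cite{hmp}, over an algebraically closed field of characteristic 0,
every smooth hypersurface of a given degree and of sufficiently large
dimension is unirational. Taking $m$ large, the fibers in
(\ref{pf.closed}) are therefore all unirational.
\end{say}

\begin{say}[Zero-cycles]\label{chow}
In the example of (\ref{pf.closed}), let $(s,b)\in T(\Omega)$ be the
geometric generic point, $X=X_s$ and $K=\Omega(V)$. Since $X$ is
rationally connected, the decomposition of the diagonal \cite{bs} shows
that the degree 0 part of $\CH_0(X_K)$ has finite exponent. The morphism
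$j\circ(1_V\times\sigma):V\times E\to X$ induces a homomorphism to this
group from the divisible group $\operatorname{Pic}^0(E_\Omega)$, and this
homomorphism must be zero.

Hence $j_{\sigma(b)}$ is rationally equivalent to $j_{\sigma(b_0)}$ for
any $b_0\in B(k)$, and the latter is R-trivial. The generic map thus has
the same class in $\CH_0(X_K)$ as a constant map, although it is not
R-trivial.
\end{say}

\end{document}
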